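\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\overline{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[The Hilbert scheme of points is not a Mori dream space]{The Hilbert scheme of points in dimension three\\ is not a Mori dream space}
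\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Minimal Model Program cannot be run on Hilbert schemes of many points in dimension at least three. For $n$ large, the normalized smoothable component of $\Hilb^n(X)$ carries a big divisor whose section ring is not finitely generated. This holds for every smooth projective variety $X$ of dimension at least three, including $\PP^3$, and it persists on every small modification and every resolution. For the proof, we exhibit at least $n/7$ exceptional divisors of the Hilbert--Chow morphism. We then use them to present each section ring of $\M_{0,s}$, for $n$ large in terms of $s$, as a quotient of a section ring of the Hilbert scheme.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
In 1968 Fogarty \cite{FOG} proved that the Hilbert scheme of $n$ points on a smooth surface is smooth and irreducible. Four years later Iarrobino \cite{IAR} showed that irreducibility fails on threefolds. In every dimension, however, one component compactifies the configuration space of $n$ distinct points. It is called the \emph{smoothable component}, and its birational geometry is the subject of this paper. For a smooth irreducible variety $X$, we denote its normalization by $\HH_n(X)$ and the Hilbert--Chow morphism by
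$$\gamma:\HH_n(X)\longrightarrow \Sym^nX .$$

\medskip
A Weil divisor $D$ on a normal projective variety $Y$ has a section ring $R(Y,D)=\bigoplus_{j\ge0}H^0(Y,jD)$. If this ring is finitely generated, its Proj is the \emph{model} of $Y$ induced by $D$. Much work on moduli spaces aims to list these models and to say what they parametrize. Arcara, Bertram, Coskun and Huizenga \cite{ABCH} proved that $\Hilb^n(\PP^2)$ is a Mori dream space in the sense of \cite{HK} for every $n$, and they related its models to moduli of Bridgeland stable objects. Taking that work as one of his guides, Lozano Huerta \cite{LH} studied complete quadrics. He showed that they form a Mori dream space in every dimension, and he interpreted a number of their models.

\medskip
One would like the same program for points in $\PP^r$. Before any model can be interpreted, it has to exist. Our main result is that existence fails as soon as the dimension is three.

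\begin{thmA}
There is an integer $n_0$ with the following property. Let $X$ be a smooth projective variety of dimension at least three, and let $n\ge n_0$.
\begin{itemize}
\item[(1)] There is a big Weil divisor $D$ on $\HH_n(X)$ such that $R(\HH_n(X),D)$ is not finitely generated. Moreover, the sheaf of algebras $\bigoplus_{j\ge0}\gamma_*\OO(jD)$ on $\Sym^nX$ is not locally finitely generated.
\item[(2)] Let $Y$ be a normal projective variety with a birational map $Y\dashrightarrow\HH_n(X)$ whose inverse contracts no divisor. Then $Y$ is not a Mori dream space.
\end{itemize}
In particular, $\HH_n(\PP^r)$ has a finitely generated Cox ring for all $n$ if and only if $r\le2$.
\end{thmA}

Part (2) applies to $\HH_n(X)$ itself, to its small modifications and to its resolutions. So the failure cannot be repaired by improving the singularities. By part (1) it is also local on the symmetric product, and no positivity assumption on $X$ can remove it.

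\medskip
The cause is a supply of divisors which have no counterpart on surfaces. For a surface, the nonreduced subschemes form a single prime divisor, whose general point comes from a collision of two points \cite{FOGII}. Let us consider instead $k$ points of $\A^3$ which collide simultaneously. Their relative positions, up to scale, depend on $3k-4$ parameters, and we may ask whether the limit scheme remembers all of them.

\begin{defn}\label{DIV}
An integer $k\ge3$ is \emph{divisorial} if the flat limits $\lim_{t\to0}t\Gamma$, for general sets $\Gamma\subset\A^3$ of $k$ points, form a family of dimension $3k-4$ in $\Hilb^k(\A^3)$.
\end{defn}

\noindent
\textit{Example:} The limit of three general points only records the direction of their plane, so it depends on two parameters instead of five. The limit of four general points is always the first order neighborhood of the origin. Thus $3$ and $4$ are not divisorial.

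\medskip
Large integers behave differently.

\begin{thmB}
If $q$ is large enough, then every integer
$$k=\binom q3+h,\qquad 2q<h\le \frac{q^2}{13},$$
is divisorial. Consequently, if $X$ is smooth and projective of dimension at least three and $n$ is large, then $\gamma$ has at least $n/7$ exceptional prime divisors, and the class group of $\HH_n(X)$ has rank at least $n/7$.
\end{thmB}

These divisors allow us to prescribe separately the order to which a symmetric function vanishes when $k$ points collide, for many values of $k$. Now clusters of points can be told apart by their sizes, even though the points are unordered. In this way the moduli space $\M_{0,s}$ of stable rational curves with $s$ \emph{ordered} markings enters the problem.

\begin{thmC}
For every $s\ge4$ there is an integer $n(s)$ with the following property. Let $X$ be a smooth projective variety of dimension at least three, let $n\ge n(s)$, and let $L$ be any divisor on $\M_{0,s}$. Then there are a big Weil divisor $D$ on $\HH_n(X)$ and a surjection of graded rings
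$$R(\HH_n(X),D)\longrightarrow R(\M_{0,s},L).$$
\end{thmC}

Theorem A follows by applying this to the examples of Castravet and Tevelev \cite{CT} and of Gonz\'alez and Karu \cite{GK}.

\bigskip
Section \ref{ONE} computes the differential of the collision map and proves the first assertion of Theorem B. Section \ref{TWO} constructs the exceptional divisors and describes the sections which vanish along them. Theorem C is proved in Section \ref{THREE}, and Theorem A in Section \ref{FOUR}. The last section discusses earlier work and the questions left open. All varieties are irreducible and defined over $\CC$.

\section{Collisions of points in three-space}\label{ONE}

\noindent
In this section $q$ is large, $h$ and $k$ are as in Theorem B, and $e=q-2$. Let $P_j$ be the space of polynomials of degree at most $j$ on $\A^3$. Then
$$\dim P_{e-1}=\binom q3,\qquad \dim P_e/P_{e-1}=\binom q2 .$$
Let $\mathcal U\subset(\A^3)^k$ be the open set of tuples $\Gamma$ for which evaluation $P_{e-1}\to\CC^\Gamma$ is injective and evaluation $P_e\to\CC^\Gamma$ is surjective. For $\Gamma\in\mathcal U$, let $I_\Gamma\subset P_e$ be the kernel of the second map. The leading forms of its elements make up a subspace $W(\Gamma)$ of codimension $h$ in the space of forms of degree $e$. So $W$ is a morphism from $\mathcal U$ to a Grassmannian.

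The ideal of $\lim_{t\to0}t\Gamma$ is spanned by the leading forms of all polynomials vanishing on $\Gamma$. For $\Gamma\in\mathcal U$ it equals $W(\Gamma)+\mathfrak m^{e+1}$, where $\mathfrak m$ is the ideal of the origin. The map $W$ is invariant under translations and dilations. Hence $k$ is divisorial as soon as there is one $\Gamma\in\mathcal U$ at which $\ker dW$ consists only of the restrictions to $\Gamma$ of the vector fields
\begin{equation}\label{TRIVIAL}
p\longmapsto v+\beta p,\qquad v\in\CC^3,\ \beta\in\CC .
\end{equation}

Let $v=(v_p)_{p\in\Gamma}$ be a tangent vector to $\mathcal U$. A polynomial $f+\epsilon f_1$, with $f\in I_\Gamma$, vanishes on $\Gamma+\epsilon v$ to first order when $f_1(p)=-v_p\cdot\nabla f(p)$ for all $p$. The vector $v$ lies in $\ker dW$ when $f_1$ can always be taken in $P_{e-1}$. In other words, $v\in\ker dW$ if and only if every $f\in I_\Gamma$ admits $\varphi(f)\in P_{e-1}$ with
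\begin{equation}\label{KERNEL}
v_p\cdot\nabla f(p)=\varphi(f)(p)\qquad\text{for all }p\in\Gamma .
\end{equation}
We shall solve these equations for a special configuration.

\medskip
Fix $q$ general planes $\Pi_a=\{\ell_a=0\}\subset\A^3$, indexed by $a\in[q]=\{1,\dots,q\}$. For $S\subset[q]$, put
$$\ell_S=\prod_{a\in S}\ell_a,\qquad f_S=\prod_{a\notin S}\ell_a .$$
The letter $R$ will always denote a pair in $[q]$, and $U$ a triple. Let $p_U$ be the common point of the three planes indexed by $U$, and let $\Gamma_0$ be the set of these $\binom q3$ points. The polynomial $f_U\in P_{e-1}$ vanishes at every point of $\Gamma_0$ except $p_U$. Thus $P_{e-1}\to\CC^{\Gamma_0}$ is an isomorphism. The polynomials $f_R\in P_e$ vanish on $\Gamma_0$. Restricting to the lines $\Pi_a\cap\Pi_b$ shows that they are independent, so they form a basis of the kernel of $P_e\to\CC^{\Gamma_0}$. We write $\ff(z)=(f_R(z))_R$.

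Let $Z$ consist of two general points on each plane $\Pi_a$, together with $h-2q\ge1$ general points of $\A^3$, which we call \emph{free}. Our configuration is $\Gamma=\Gamma_0\cup Z$.

\begin{lemma}\label{INDEP}
Each of the following families of vectors is linearly independent.
\begin{itemize}
\item[(i)] For a free point $x\in Z$: the vectors $\ff(z)$ with $z\in Z\setminus\{x\}$, together with the $q$ vectors $(\mathbf 1_{a\in R}\,f_R(x))_R$ with $a\in[q]$.
\item[(ii)] For any $x\in Z$: the vectors $\ff(z)$ with $z\in Z$, together with the three partial derivatives of $\ff$ at $x$.
\item[(iii)] For $b\in[q]$ with $Z\cap\Pi_b=\{y,y'\}$: the vector $(1)_{R\not\ni b}$, together with the vectors
$$\big(\ell_R(y)f_R(z)\big)_{R\not\ni b}\quad\text{and}\quad\big(\ell_R(y')f_R(z)\big)_{R\not\ni b},\qquad z\in Z\setminus\{y,y'\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
These are finitely many open conditions on an irreducible space of configurations $Z$. We may therefore check them one at a time, each by its own degeneration.

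Let $Q=[q]$ in cases (i) and (ii), and $Q=[q]\setminus\{b\}$ in case (iii). Identify $Q$ with a cyclic group, and consider the triples
$$\{a,a+1,a+3\},\qquad\{a,a+4,a+9\},\qquad\{a,a+6,a+13\}\qquad(a\in Q).$$
The differences $1,2,3,4,5,9,6,7,13$ are distinct, so no two of these triples share a pair. We call the triples of the third kind, and the pairs they contain, \emph{reserved}. Enlarge the whole list to a maximal family of triples in $Q$ of which no two share a pair. The uncovered pairs form a graph without triangles, so by Mantel's theorem there are at most $|Q|^2/4$ of them. For large $q$, the number of unreserved triples in the family is thus at least
$$\frac13\left(\binom{|Q|}2-\frac{|Q|^2}4\right)-|Q|>\frac{q^2}{13}\ge h .$$

We keep $x$ fixed in cases (i) and (ii), and we keep $y,y'$ fixed in case (iii). To the other points $z\in Z$ we assign distinct unreserved triples $U_z$ of the family. The points on $\Pi_a$ receive triples from among $\{a,a+1,a+3\}$ and $\{a,a+4,a+9\}$. Now let each such $z$ tend to $p_{U_z}$ along a general line, taken inside $\Pi_a$ if $z\in\Pi_a$.

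The polynomial $f_R$ has multiplicity $|U\setminus R|$ at $p_U$. So, after rescaling, $\ff(z)$ tends to a vector supported on the pairs contained in $U_z$. This limit has three nonzero entries if $z$ is free, and two if $z$ lies on one of the planes. In case (iii), the ratio $\ell_R(y)/\ell_R(y')$ takes different values on the three pairs of $U_z$, since $y$ and $y'$ are general in $\Pi_b$. Hence the two vectors attached to $z$ in (iii) have independent limits.

The limits attached to different points have disjoint supports, which contain no reserved pair. It remains to show that the vectors which did not move are independent after restriction to the reserved pairs.

In case (iii) there is only the vector $(1)$, and this is clear. In case (i), a relation is a list of numbers $\beta_a$ with $\beta_a+\beta_c=0$ for every reserved pair $\{a,c\}$. Every index lies in a reserved triple, so all the $\beta_a$ vanish.

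In case (ii), we need the linear system spanned by the reserved $f_R$ to define an immersion at $x$. Suppose first that $x$ is general on a plane $\Pi_b$. Choose distinct reserved pairs $R_i=\{b,a_i\}$ for $i=0,1,2$, and a reserved pair $R\not\ni b$. Then $f_{R_0}(x)\ne0$, and
$$\frac{f_{R_1}}{f_{R_0}}=\frac{\ell_{a_0}}{\ell_{a_1}},\qquad
\frac{f_{R_2}}{f_{R_0}}=\frac{\ell_{a_0}}{\ell_{a_2}},\qquad
\frac{f_{R}}{f_{R_0}}=\frac{\ell_b\,\ell_{a_0}}{\ell_R}.$$
The first two functions restrict to local coordinates on $\Pi_b$ at $x$, and the third is a local equation of $\Pi_b$. So the system defines an immersion at $x$. It then also defines an immersion at a general point of $\A^3$, which settles the case of a free point.
\end{proof}

\begin{prop}\label{COLLISION}
The integer $k$ is divisorial.
\end{prop}

\begin{proof}
By Lemma \ref{INDEP}(ii) the vectors $\ff(z)$, for $z\in Z$, are independent, so $\Gamma\in\mathcal U$. The space $I_\Gamma$ consists of the sums $f=\sum\lambda_Rf_R$ for which $\lambda$ annihilates all these vectors. Let $v\in\ker dW$ at $\Gamma$. Write $\ell'_b$ for the linear part of $\ell_b$, and for $b\notin R$ put
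$$w_b(R)=\ell_b'\big(v_{p_{R\cup b}}\big).$$
The gradient of $f_R$ vanishes at $p_U$ unless $U=R\cup b$ for some $b$. In that case $v_{p_U}\cdot\nabla f_R(p_U)=w_b(R)f_U(p_U)$. So the equations \eqref{KERNEL} at the points of $\Gamma_0$ determine $\varphi$:
\begin{equation}\label{PHI}
\varphi(f)=\sum_R\lambda_R\sum_{b\notin R}w_b(R)\,f_{R\cup b}.
\end{equation}

We first show that $w_b(R)$ does not depend on $R$. Let $Z\cap\Pi_b=\{y,y'\}$, and take $\lambda$ supported on the pairs $R\not\ni b$. Then $f$ vanishes on $\Pi_b$. Hence $f\in I_\Gamma$ as soon as $\lambda$ annihilates $\ff(z)$ for all $z\in Z\setminus\{y,y'\}$. For such $\lambda$, formula \eqref{PHI} and equation \eqref{KERNEL} at $y$ give
$$\sum_{R\not\ni b}\lambda_R\,\big(w_b(R)-\ell_b'(v_y)\big)\,f_{R\cup b}(y)=0 .$$
Here $f_{R\cup b}(y)=f_{\{b\}}(y)/\ell_R(y)$, and $f_{\{b\}}(y)\neq0$. It follows that $\big(w_b(R)-\ell'_b(v_y)\big)_{R\not\ni b}$ is a linear combination of the vectors $\big(\ell_R(y)f_R(z)\big)_{R\not\ni b}$ with $z\ne y,y'$. The same holds with $y'$ in place of $y$. Subtracting the two expressions gives a relation among the vectors of Lemma \ref{INDEP}(iii), so both linear combinations are zero. Therefore $w_b(R)=\tau_b$ for a constant $\tau_b$.

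Next let $x\in Z$ be free, and put $\beta_b=(\tau_b-\ell_b'(v_x))/\ell_b(x)$. Equation \eqref{KERNEL} at $x$ reads
$$\sum_R\lambda_Rf_R(x)\sum_{b\notin R}\beta_b=0\qquad\text{for all }f\in I_\Gamma .$$
Since also $\sum_R\lambda_Rf_R(x)=0$, the vector $\big(f_R(x)\sum_{b\in R}\beta_b\big)_R$ lies in the span of the $\ff(z)$, $z\in Z$. The vector $\ff(x)$ is half the sum of the last $q$ vectors of Lemma \ref{INDEP}(i). That lemma thus forces all the $\beta_b$ to equal one number $\beta$.

Consider the vector field $\xi(p)=v_x+\beta(x-p)$, which has the form \eqref{TRIVIAL}. For $b\in U$ we have
$$\ell_b'(\xi(p_U))=\ell_b'(v_x)+\beta\,\ell_b(x)=\tau_b=\ell_b'(v_{p_U}).$$
Hence $v$ agrees with $\xi$ on $\Gamma_0$. After subtracting $\xi$, we may assume that $v$ vanishes on $\Gamma_0$. Then $\varphi=0$ by \eqref{PHI}. So for each $z\in Z$, the derivative of $\ff$ at $z$ in the direction $v_z$ lies in the span of the $\ff(z')$, $z'\in Z$. By Lemma \ref{INDEP}(ii), $v_z=0$.

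Thus $\ker dW$ consists of the fields \eqref{TRIVIAL}, as required.
\end{proof}

\section{Divisors on the smoothable component}\label{TWO}

\noindent
Let $F$ be a function of $n$ points of an affine space, and let $J\subset[n]$. We write $\mult_JF$ for the multiplicity of $F$ along the diagonal $\Delta_J$ on which the points indexed by $J$ coincide. This is a valuation, so it extends to rational functions. If $F$ is symmetric, it depends only on $|J|$.

\begin{lemma}\label{VALUATION}
Let $k\le n$ be divisorial. There is a prime divisor $E_k\subset\HH_n(\A^3)$ such that $\gamma(E_k)$ is the image of $\Delta_{[k]}$, and such that $\ord_{E_k}F=\mult_{[k]}F$ for every symmetric rational function $F$ on $(\A^3)^n$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor of the blowup of $(\A^3)^n$ along $\Delta_{[k]}$. Since $\gamma$ is proper, the rational map from this blowup to $\HH_n(\A^3)$ is defined at a general point of $E$. Such a point is the limit of an arc $(p+t\Gamma,p_{k+1},\dots,p_n)$ with general data. The corresponding subscheme is the union of $p+\lim_{t\to0}t\Gamma$ and the points $p_{k+1},\dots,p_n$. These subschemes depend on
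$$3+(3k-4)+3(n-k)=3n-1$$
parameters. Thus $E$ dominates a prime divisor $E_k$.

The restriction of $\ord_E=\mult_{[k]}$ to symmetric functions is then a multiple of $\ord_{E_k}$. The factor is the order of the subgroup of $S_n$ which fixes $E$ pointwise. An element of this subgroup lies in $S_k$ and acts by a scalar on the normal space to $\Delta_{[k]}$. That space is a sum of three copies of the standard representation. Since $k\ge3$, the element is the identity.
\end{proof}

Now let $X$ be smooth and projective of dimension at least three. Choose a very ample line bundle $A$, a point $o\in X$, and sections $s_0,\dots,s_3$ of $A$ such that
$$g=(s_1/s_0,\ s_2/s_0,\ s_3/s_0):X^\circ\longrightarrow\A^3$$
is smooth on an open neighborhood $X^\circ\subset\{s_0\ne0\}$ of $o$, with $g(o)=0$. Choose also a holomorphic section $\sigma:B\to X^\circ$ of $g$ over a small ball $B\subset\A^3$ centered at the origin.

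Let $\Omega\subset\Hilb^n(X^\circ)$ be the open set of subschemes on which $g$ is a closed embedding. Taking images defines a morphism $\Omega\to\Hilb^n(\A^3)$. A lift to $\Omega$ of a family $\mathcal Z$ of finite subschemes of $\A^3$ is the same thing as a lift of the map $\mathcal Z\to\A^3$ to $X^\circ$. Since $g$ is smooth, the infinitesimal criterion shows that $\Omega\to\Hilb^n(\A^3)$ is smooth.

It follows that the preimage of the smoothable component is reduced, and that reduced subschemes are dense in it. So this preimage is an open subset of the smoothable component of $\Hilb^n(X)$. Normalization commutes with smooth base change. Hence
$$\Omega^\nu=\Omega\times_{\Hilb^n(\A^3)}\HH_n(\A^3)$$
is an open subset of $\HH_n(X)$, and the projection $G:\Omega^\nu\to\HH_n(\A^3)$ is smooth. Over the subschemes supported in $B$, the map $\sigma$ induces a holomorphic section of $G$. In particular, the image of $G$ meets every $E_k$.

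\begin{defn}
For a divisorial $k\le n$, let $E_k^X$ be the closure of $G^{-1}(E_k)$ in $\HH_n(X)$; it is a nonzero reduced Weil divisor. Let $H$ be the pullback under $\gamma$ of the ample class on $\Sym^nX$ to which $A^{\boxtimes n}$ descends.
\end{defn}

\begin{proof}[Proof of Theorem B]
The first assertion is Proposition \ref{COLLISION}. The intervals in the statement are disjoint for different $q$. Summing over the $q$ with $\binom{q+1}3\le n$, we find at least $(\frac2{13}-o(1))n$ divisorial integers $k\le n$. This exceeds $n/7$ when $n$ is large.

The divisors $E^X_k$ have no components in common. They are contracted by $\gamma$, because they parametrize nonreduced subschemes. Finally, a rational function whose divisor is $\gamma$-exceptional has no poles on the normal projective variety $\Sym^nX$, so it is constant. Hence the exceptional prime divisors are linearly independent in the class group.
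\end{proof}

The class $H$ is big, and the sections of $dH$ are the symmetric sections of $(A^{\otimes d})^{\boxtimes n}$ on $X^n$. Given such a section $F$, trivialize $A$ by $s_0$ and put
$$\overline F(x_1,\dots,x_n)=F\big(\sigma(x_1,0,0),\dots,\sigma(x_n,0,0)\big).$$
This is a symmetric holomorphic function of $n$ small complex numbers. The next lemma is all that we shall need to know about the Hilbert scheme.

\begin{lemma}\label{SECTIONS}
Let $D=dH-\sum_k m_kE_k^X$, where $k$ runs over a set of divisorial integers at most $n$, and $m_k\ge0$.
\begin{itemize}
\item[(a)] If $F$ is a section of $D$, then $\mult_J\overline F\ge m_k$ whenever $|J|=k$. The same holds for sections over the preimage of an open subset of $\Sym^nX$.
\item[(b)] Let $\Psi(x_1,\dots,x_n)$ be a symmetric polynomial of degree at most $d$ in each variable, with $\mult_J\Psi\ge m_k$ whenever $|J|=k$. Then $\Psi=\overline F$ for a section $F$ of $D$.
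\end{itemize}
\end{lemma}

\begin{proof}
(a) Work on the blowup of $B^n$ along $\Delta_{[k]}$, near a general point of the exceptional divisor $E$. There we have a holomorphic map to the smooth locus of $\HH_n(\A^3)$, which sends $E$ into $E_k$. The section $\sigma$ lifts this map to $\Omega^\nu$. Let $\eta$ be a local equation of $E_k$. Then $G^*\eta$ is a local equation of $E_k^X$, so $F$ is divisible by $(G^*\eta)^{m_k}$. Therefore $F\circ\sigma^n$ vanishes to order at least $m_k$ along $E$. That is, it lies in the $m_k$-th power of the ideal of $\Delta_{[k]}$. This property is preserved when we restrict each point to the first coordinate axis.

(b) Evaluate $\Psi$ at the function $s_1/s_0$ on the $n$ factors of $X^n$, and multiply by $(s_0^d)^{\boxtimes n}$. By the bound on degrees, the result is a regular symmetric section $F$, and $\overline F=\Psi$. On $\Omega^\nu$ we have $F=G^*\Psi$ in our trivialization, where $\Psi$ is regarded as a function of the first coordinates on $(\A^3)^n$. Lemma \ref{VALUATION} shows that $F$ vanishes to order at least $m_k$ along every component of $E_k^X$.
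\end{proof}

\section{Section rings of $\M_{0,s}$}\label{THREE}

\noindent
In this section we prove Theorem C. We begin by recalling Kapranov's description of $\M_{0,s}$ \cite{KAP}. Place the last marked point at infinity, and call the others $y_1,\dots,y_{s-1}$. Up to translations and dilations, they define a point of $\PP^{s-3}$. For $I\subset[s-1]$ with $2\le|I|\le s-2$, the diagonal $\Delta_I$ defines a linear subspace of $\PP^{s-3}$. Blowing up these subspaces in order of increasing dimension gives $\M_{0,s}$. The boundary divisor $\delta_I$ has valuation $\mult_I$, and the $\delta_I$ generate the Picard group \cite{KEEL}.

So we may write $L=\sum l_I\delta_I$. We set $l_I=0$ when $|I|=1$ or $|I|=s-1$. The space $H^0(\M_{0,s},L)$ then consists of the rational functions $P(y_1,\dots,y_{s-1})$ which are invariant under translations and dilations, have poles only along the hyperplanes $y_i=y_j$, and satisfy
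\begin{equation}\label{POLES}
\mult_IP\ge-l_I\qquad\text{for all nonempty }I\subset[s-1].
\end{equation}

\subsection*{Clusters}
By Theorem B, there are arbitrarily long intervals of divisorial integers. We can therefore choose $k_1,\dots,k_{s-1}$ inductively so that $k_j>k_1+\dots+k_{j-1}$, and so that every integer from $k_j$ to $k_1+\dots+k_j$ is divisorial. The sums
$$k_I=\sum_{i\in I}k_i,\qquad\emptyset\ne I\subset[s-1],$$
are then pairwise distinct and divisorial. Put $n(s)=2k_{[s-1]}+1$.

Let $n\ge n(s)$, and put $k_s=n-k_{[s-1]}$, so that $k_s>k_{[s-1]}$. Partition $[n]$ into \emph{clusters} $C_1,\dots,C_s$ with $|C_i|=k_i$. By our choices, $C_I=\bigcup_{i\in I}C_i$ is the only union of clusters with $k_I$ elements.

Let $N$ be a positive multiple of $\prod_{i\le s}(k_i-1)$. Define
$$\Phi_N=\prod_{1\le a<b\le n}(x_a-x_b)^{2N\omega_{ab}},\qquad
\omega_{ab}=\begin{cases}1-\dfrac1{k_i-1}&\text{if $a,b\in C_i$ for some $i$},\\[2mm]1&\text{otherwise.}\end{cases}$$
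The exponents are positive even integers. The polynomial $\Phi_N$ has degree $2N(n-2)$ in each variable, and total degree $Nn(n-2)$. The weights are chosen so that $\Phi_N$ detects the unions of clusters.

\begin{lemma}\label{GAP}
Let $J\subset[n]$ have $t$ elements. If $J$ is a union of clusters, then $\mult_J\Phi_N=Nt(t-2)$. Otherwise $\mult_J\Phi_N\ge Nt(t-2)+N$.
\end{lemma}

\begin{proof}
Let $t_i=|J\cap C_i|$. Then
$$\frac1N\mult_J\Phi_N=t(t-1)-\sum_i\frac{t_i(t_i-1)}{k_i-1}
=t(t-2)+\sum_i\frac{t_i(k_i-t_i)}{k_i-1}.$$
The $i$-th term of the last sum is zero if $t_i\in\{0,k_i\}$, and it is at least one otherwise.
\end{proof}

Fix such an $N$ with $N>2\max_I|l_I|$. The divisor of Theorem C is
\begin{equation}\label{THED}
D=Nn^2H-\sum_{\emptyset\ne I\subset[s-1]}m_I\,E^X_{k_I},\qquad m_I=Nk_I(k_I-2)-l_I>0 .
\end{equation}
We abbreviate $m_{\{i\}}$ to $m_i$. Note that, for $j\geq1$, the multiple $jD$ is the divisor attached in the same way to the pair $(jN,jL)$.

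\subsection*{The restriction map}
For each $i<s$, choose a representative $a_i\in C_i$. For $a\in C_i$ write
$$x_a=y_i+u_a,\qquad\text{with }u_{a_i}=0 .$$
Let $u^{(i)}$ denote the group of variables $u_a$ with $a\in C_i\setminus\{a_i\}$. We set $y_1=0$, and we give the variables $x_a$ with $a\in C_s$ fixed, distinct, small, nonzero values.

Let $F$ be a section of $D$. After these substitutions, $\overline F$ is a power series in $y_2,\dots,y_{s-1}$ and the $u_a$. By Lemma \ref{SECTIONS}(a),
\begin{equation}\label{IDEALS}
\overline F\in\mathfrak a_I^{\,m_I},\qquad\text{where }\ \mathfrak a_I=\big(u^{(i)},\ y_i-y_j\ :\ i,j\in I\big).
\end{equation}
Take $I=\{i\}$ and $I=[s-1]$. We see that every monomial of $\overline F$ has degree at least $m_i$ in $u^{(i)}$ for each $i$, and total degree at least $m_{[s-1]}$. Keep only the monomials for which all these inequalities are equalities. Then give the $u_a$ fixed numerical values, distinct within each cluster. The result is a homogeneous polynomial $\init(\overline F)$ in the $y_i$, of degree $m_{[s-1]}-\sum_im_i$.

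This operation is linear, and it is defined on all power series satisfying \eqref{IDEALS}. Because it selects terms of lowest degree, it is compatible with products of sections of multiples of $D$.

Each ideal $\mathfrak a_I$ is homogeneous for the degree in $y$ and for the degree in every group $u^{(i)}$. So the sum of the monomials that we kept still lies in $\mathfrak a_I^{\,m_I}$. Its degree in the $u$-variables which occur in $\mathfrak a_I$ is exactly $\sum_{i\in I}m_i$. Hence
\begin{equation}\label{INITIAL}
\mult_I\init(\overline F)\ \ge\ m_I-\sum_{i\in I}m_i\ =\ 2N\sum_{\substack{i,j\in I\\ i<j}}k_ik_j-l_I .
\end{equation}
Taking the terms of the same degrees in $\Phi_N$ gives
$$\init(\Phi_N)=c_N\prod_{i<j<s}(y_i-y_j)^{2Nk_ik_j},\qquad c_N\ne0 .$$
This polynomial has the same degree as $\init(\overline F)$. We define
$$\rho(F)=\frac{\init(\overline F)}{\init(\Phi_N)},$$
and we extend $\rho(F)$ from the slice $y_1=0$ by translation invariance. By \eqref{INITIAL} it satisfies \eqref{POLES}, so $\rho(F)\in H^0(\M_{0,s},L)$. Since $\Phi_{jN}=\Phi_N^{\,j}$, the same construction for all multiples of $D$ gives a homomorphism of graded rings
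$$\rho:R(\HH_n(X),D)\longrightarrow R(\M_{0,s},L).$$

\begin{proof}[Proof of Theorem C]
We first check that $D$ is big. The symmetric polynomial $\sum_{w\in S_n}w\Phi_{2N}$ is nonzero, because it is a sum of squares of nonzero real polynomials. Its degree in each variable is at most $4N(n-2)\le Nn^2-1$. By Lemma \ref{GAP}, its multiplicity along any diagonal of $k_I$ points is at least $2Nk_I(k_I-2)\ge m_I$. By Lemma \ref{SECTIONS}(b), the class $D-H$ is effective. Since $H$ is big, so is $D$.

It remains to prove that $\rho$ is surjective. Replacing $(N,L)$ by $(jN,jL)$, we only need to do this in degree one. Let $P\in H^0(\M_{0,s},L)$ be nonzero, and put
$$\Theta=\Phi_N\cdot P(x_{a_1},\dots,x_{a_{s-1}}).$$
The poles of $P$ have order less than $N$, while $\Phi_N$ is divisible by $(x_{a_i}-x_{a_j})^{2N}$. So $\Theta$ is a polynomial. It is homogeneous of degree $Nn(n-2)\le Nn^2$.

Let $J\subset[n]$ have $k_I$ elements, and let $I'=\{i<s:a_i\in J\}$. The multiplicity of $P(x_{a_1},\dots,x_{a_{s-1}})$ along $\Delta_J$ equals $\mult_{I'}P$, which is zero if $I'$ is empty. By \eqref{POLES}, it is always greater than $-N/2$. If $J=C_I$, then $I'=I$, and Lemma \ref{GAP} gives $\mult_J\Theta\ge m_I$. If $J\ne C_I$, then $J$ is not a union of clusters, and the same lemma gives
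\begin{equation}\label{STRICT}
\mult_J\Theta\ >\ Nk_I(k_I-2)+N-\frac N2\ >\ m_I .
\end{equation}
Therefore the symmetric polynomial
$$\Psi=\sum_{w\in S_n}w\Theta$$
satisfies the hypotheses of Lemma \ref{SECTIONS}(b). So $\Psi=\overline F$ for a section $F$ of $D$.

We compute $\init(\Psi)$ term by term. Suppose that $w$ does not preserve $C_i$, for some $i<s$. Then $\mult_{C_i}(w\Theta)>m_i$ by \eqref{STRICT}, and so $\init(w\Theta)=0$. Suppose now that $w$ preserves every cluster. Then $w\Phi_N=\Phi_N$, and
$$w\Theta=\Phi_N\cdot P\big(y_1+u_{w(a_1)},\dots,y_{s-1}+u_{w(a_{s-1})}\big).$$
Expanding in $u$ at a point where the $y_i$ are distinct, we get $\init(w\Theta)=\init(\Phi_N)\,P(y)$. Altogether,
$$\rho(F)=k_1!\cdots k_s!\;P .$$
Hence $\rho$ is surjective.
\end{proof}

The construction of $\rho$ is local, and this gives a slightly stronger statement.

\begin{cor}\label{LOCAL}
Let $D$ be the divisor \eqref{THED}. If $\bigoplus_{j\ge0}\gamma_*\OO(jD)$ is locally finitely generated, then $R(\M_{0,s},L)$ is finitely generated.
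\end{cor}

\begin{proof}
Let $\zeta\in\Sym^nX$ be the point at which we expanded $\overline F$. By Lemma \ref{SECTIONS}(a), the inclusions \eqref{IDEALS} hold for sections defined only over a neighborhood of $\zeta$. Thus $\rho$ extends to a ring homomorphism on the stalk of our sheaf of algebras at $\zeta$. The extension is surjective, and in degree zero it is evaluation at $\zeta$. So it maps generators of the stalk over $\OO_{\Sym^nX,\zeta}$ to generators of $R(\M_{0,s},L)$ over $\CC$.
\end{proof}

\section{Proof of Theorem A}\label{FOUR}

\noindent
Castravet and Tevelev \cite{CT} proved that $\M_{0,s}$ is not a Mori dream space for $s\ge134$, and Gonz\'alez and Karu \cite{GK} lowered the bound to $13$. We need their result in the following form.

\begin{prop}[\cite{CT}, \cite{GK}]\label{INPUT}
There is a divisor $L$ on $\M_{0,13}$ such that $R(\M_{0,13},L)$ is not finitely generated.
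\end{prop}

\begin{proof}
Gonz\'alez and Karu consider the blowup $S$ of a certain weighted projective plane at the identity of its torus. We use two facts from their proof.
\begin{itemize}
\item[(1)] There is a chain of small modifications and surjective morphisms with connected fibers, between normal projective $\mathbb Q$-factorial varieties, leading from $\M_{0,13}$ to $S$. This is an application of \cite[Theorem 1.1 and Proposition 3.1]{CT}.
\item[(2)] The surface $S$ contains an irreducible curve $C$ with $C^2<0$, and it carries a nef Cartier divisor $L_S$ with $L_S\cdot C=0$ which is not semiample.
\end{itemize}
Since $S$ has Picard number two, the Hodge index theorem gives $L_S^2>0$. A nef and big divisor on a normal projective variety has a finitely generated section ring only if it is semiample \cite[Theorem 2.3.15]{LAZ}. So $R(S,L_S)$ is not finitely generated, and the same holds for every positive multiple of $L_S$.

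Section rings are unchanged by small modifications, and by pullback under morphisms with connected fibers. We may therefore take for $L$ the transform along the chain in (1) of a sufficiently divisible multiple of $L_S$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $n_0=n(13)$. This number does not depend on $X$.

(1) Let $L$ be as in Proposition \ref{INPUT}, and let $D$ be the big divisor \eqref{THED}. By Theorem C, the ring $R(\HH_n(X),D)$ has a quotient which is not finitely generated. So it is not finitely generated either. The assertion about the sheaf of algebras follows from Corollary \ref{LOCAL}.

(2) The map $Y\dashrightarrow\HH_n(X)$ is defined in codimension one. So the Cartier divisor $H$ pulls back to a Weil divisor $H_Y$ on $Y$. By hypothesis, every prime divisor of $\HH_n(X)$ has a strict transform on $Y$. Let $E_k^Y$ be the strict transform of $E_k^X$, and put
$$D_Y=Nn^2H_Y-\sum_Im_IE^Y_{k_I}.$$
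A section of $jD$ is a section of $jNn^2H$ with prescribed vanishing along the $E_{k_I}^X$, so it pulls back to a section of $jD_Y$. Conversely, a section of $jD_Y$ pushes forward to a section of $jD$. Hence $R(Y,D_Y)=R(\HH_n(X),D)$. On a Mori dream space every section ring is finitely generated \cite{HK}, so $Y$ is not one.

Finally, if a Cox ring is finitely generated, then so is the section ring of every Weil divisor. By (1), the Cox ring of $\HH_n(\PP^r)$ is not finitely generated when $r\ge3$ and $n\ge n_0$. On the other hand, $\HH_n(\PP^1)=\PP^n$, and $\HH_n(\PP^2)=\Hilb^n(\PP^2)$ is a Mori dream space for every $n$ by \cite{ABCH}.
\end{proof}

\section{Historical Remarks and Future Work}\label{FIVE}

\noindent
We close by indicating where the ingredients of the proof come from, and what the proof does not decide.

\medskip
Ideals lying between two consecutive powers of $\mathfrak m$ are the ones with which Iarrobino \cite{IAR} proved that $\Hilb^n(\A^3)$ is reducible. There are too many of them for all to be smoothable. Theorem B concerns the smoothable ones, and it says that they can fill a divisor of the smoothable component. It was known that smoothable punctual schemes can have more moduli than curvilinear ones; see the appendix of \cite{BJJM}. The set $\Gamma_0$ and its Lagrange basis are due to Chung and Yao \cite{CY}. The valuations $\mult_J$ are those of the boundary divisors of the Fulton--MacPherson space \cite{FM}. So Lemma \ref{VALUATION} says that a positive proportion of the boundary divisors of its $S_n$-quotient survive on the Hilbert scheme of $\A^3$.

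\medskip
Studying a symmetric polynomial through its leading terms along clusters of equal variables is a method of Feigin and Stoyanovsky \cite{FS}. The idea of recovering ordered points from unordered clusters of different sizes appears in the work of Fedorchuk and Mellit \cite{FME}, who use it to compare the symmetric and the nonsymmetric F-conjectures. In Section \ref{THREE} it is applied to sections, and Lemma \ref{GAP} is what allows them to be extended. The failure of finite generation itself comes from \cite{CT} and \cite{GK}, which build on examples of Goto, Nishida and Watanabe \cite{GNW}. Braun \cite{BRAUN} has recently shown that already $\M_{0,7}$ is not a Mori dream space.

\medskip
Two questions remain open. First, our $n_0$ is effective but enormous, and we do not know the least $n$ for which the Cox ring of $\HH_n(\PP^3)$ fails to be finitely generated. Second, our argument needs the new divisors. It says nothing about the subring graded by $H$ and the classical divisor on which two points collide. That subring is governed by the symbolic powers of the ideal of the big diagonal, which Haiman \cite{HAI} described in dimension two. If the program of \cite{ABCH} and \cite{LH} has a counterpart for points in $\PP^3$, this subring is the natural place to look for it.

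\begin{thebibliography}{ABCH13}

\bibitem[ABCH13]{ABCH}
D.~Arcara, A.~Bertram, I.~Coskun, and J.~Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. \textbf{235} (2013), 580--626.

\bibitem[BJJM19]{BJJM}
J.~Buczy\'nski, T.~Januszkiewicz, J.~Jelisiejew, and M.~Micha{\l}ek, \emph{Constructions of $k$-regular maps using finite local schemes}, J. Eur. Math. Soc. \textbf{21} (2019), 1775--1808.

\bibitem[Bra26]{BRAUN}
L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[CT15]{CT}
A.-M. Castravet and J.~Tevelev, \emph{$\overline M_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015), 1641--1667.

\bibitem[CY77]{CY}
K.~C. Chung and T.~H. Yao, \emph{On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

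\bibitem[FeM25]{FME}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, preprint (2025).

\bibitem[Fog68]{FOG}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[Fog73]{FOGII}
\bysame, \emph{Algebraic families on an algebraic surface II: the Picard scheme of the punctual Hilbert scheme}, Amer. J. Math. \textbf{95} (1973), 660--687.

\bibitem[FS94]{FS}
B.~L. Feigin and A.~V. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[FuM94]{FM}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

\bibitem[GK16]{GK}
J.~L. Gonz\'alez and K.~Karu, \emph{Some non-finitely generated Cox rings}, Compos. Math. \textbf{152} (2016), 984--996.

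\bibitem[GNW94]{GNW}
S.~Goto, K.~Nishida, and K.~Watanabe, \emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question}, Proc. Amer. Math. Soc. \textbf{120} (1994), 383--392.

\bibitem[Hai01]{HAI}
M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[HK00]{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Iar72]{IAR}
A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem[Kap93]{KAP}
M.~M. Kapranov, \emph{Chow quotients of Grassmannians I}, I.~M.~Gelfand Seminar, Adv. Soviet Math., vol.~16, Part 2, Amer. Math. Soc., 1993, pp.~29--110.

\bibitem[Kee92]{KEEL}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

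\bibitem[Laz04]{LAZ}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer-Verlag, 2004.

\bibitem[LH14]{LH}
C.~Lozano Huerta, \emph{Birational geometry of the space of complete quadrics}, arXiv:1401.8050.

\end{thebibliography}

\end{document}
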